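\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Croot--Elsholtz Theorem on Thin Sumsets of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}

We begin with notation. For sets of integers, $A+B$ is the set of all sums
$a+b$ with $a\in A$ and $b\in B$. The cardinality of $S$, which may be
infinite, is $|S|$, and $S(x)=|S\cap[1,x]|$. The letter $p$ always denotes a
prime. We write $f\ll g$ or $g\gg f$ for $f=O(g)$. Asymptotic statements refer
to all sufficiently large $x$, and their constants may depend on the sets and
parameters that are held fixed.

Ostmann \cite{Ostmann} conjectured that no sumset $A+B$ with $|A|,|B|\geq2$
agrees with the primes from some point on. Elsholtz \cite{Elsholtz} combined
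the large sieve with Gallagher's larger sieve to show that $A(x)$ and $B(x)$
would have to be $\sqrt x$ up to powers of $\log x$, and he settled the
corresponding problem for three summands. His bounds have been sharpened,
notably by Elsholtz and Harper \cite{ElsholtzHarper} and by Leonetti
\cite{Leonetti}, and a proof of Ostmann's conjecture has recently been
announced by OpenAI \cite{OpenAI}.

Croot and Elsholtz \cite{CrootElsholtz} considered sumsets $A+B+C$ that consist
of primes but may omit most of them, asking only that
\begin{equation}\label{density}
(A+B+C)(x)\ \gg\ \frac{x}{\log^\kappa x}
\end{equation}
for some fixed $\kappa$. Such sumsets are expected to exist. If $A+B$ is an
admissible tuple with at most $\kappa$ elements, and $C$ consists of the shifts
that carry it into the primes, then the Hardy--Littlewood conjecture gives
(\ref{density}). Croot and Elsholtz conjectured that one of the three pairwise
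sumsets must always be this small. They proved it under the following
condition on the number $r(n;A,B,C)$ of triples $(a,b,c)\in A\times B\times C$
with $a+b+c=n$.
\bigskip

\noindent{\bf Definition.} The triple $A,B,C$ is {\it regular} if to each
$\epsilon>0$ there corresponds a $D>0$ with
\begin{equation}\label{regular}
\sum_{\substack{n\leq x\\ r(n;A,B,C)>\log^Dx}} r(n;A,B,C)\ <\
\epsilon\,A(x)B(x)C(x)
\end{equation}
for all large $x$.
\bigskip

The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}\label{main} {\bf (Main Theorem)}
Let $\kappa>0$, and let $A,B,C$ be a regular triple of sets of positive
integers with $|A|,|B|,|C|\geq2$. If every element of $A+B+C$ is prime and
(\ref{density}) holds, then
$$
\min\bigl(|A+B|,\ |A+C|,\ |B+C|\bigr)\ \leq\ \kappa.
$$
\end{theorem}

\noindent{\bf Note:} Croot and Elsholtz suggested that the threshold $\log^Dx$
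in (\ref{regular}) might be raised as far as $\exp(\log^{1-o(1)}x)$. A change
of parameters in our proof allows $\exp(\log^{1/5}x)$; see the end of Section
\ref{main_section}. We do not remove the regularity condition altogether.
\bigskip

The only results we quote are Montgomery's sieve, the prime number estimates of
Chebyshev and Mertens, and Stirling's formula.

The overall plan is that of \cite{CrootElsholtz}. If the conclusion fails, then
two of the sets, say $B$ and $C$, have about $\sqrt x$ elements or more up to
$x$. Take $a$ and $a+k$ in $A$. From the primality of $b+c+a$ and $b+c+a+k$ one
deduces that the further terms $b+c+a+jk$ usually have no prime factors in a
long range. This confines most sums $b+c$ to a very sparse set, which
regularity forbids.

The main simplification is in the passage from two terms of the progression to
the rest. We record the distribution of a set modulo all the relevant primes as
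one Euclidean vector. Gallagher's inequality shows that the vectors of $B+a$
and $B+a+k$ are both close to the negative of the vector of $-C$. They are
therefore close to each other. Since translation is an isometry, the triangle
inequality then controls every $B+a+jk$. This replaces the analysis in
\cite{CrootElsholtz} of the occupied residue classes, with its Cauchy--Davenport,
variance and symmetric difference estimates. We also count pairs $(b,c)$
throughout, rather than distinct sums, so the random selection of subsets and
the division into cases used there are not needed.

That near equality in the larger sieve forces good distribution in residue
classes is a known principle. Besides \cite{CrootElsholtz}, see the uniform
fibres lemma of Green and Harper \cite[Section 2]{GreenHarper} and the collision
stability lemma of \cite[Section 2]{OpenAI}, which is close to our estimate
(\ref{delta_bound}). The square root bound, Proposition \ref{size_prop}, is a
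version of \cite[Proposition 1]{CrootElsholtz}, and its method is due to
Elsholtz \cite{Elsholtz}. We prove it in two steps instead of four; similar
arguments appear in \cite{ElsholtzHarper} and \cite[Section 3]{Leonetti}.

\section{Proof of the Main Theorem (Theorem \ref{main}).}\label{main_section}

We use two propositions and a lemma, which are proved in the later sections.
Assume the hypotheses of the theorem, and suppose for a contradiction that
$A+B$, $A+C$ and $B+C$ all have more than $\kappa$ elements.

\begin{proposition}\label{size_prop}
Let $F$ and $G$ be sets of positive integers such that $F+G$ consists of primes
and $(F+G)(x)\gg x/\log^\kappa x$. If $|F|>\kappa$, then
$$
F(x)\ \gg\ \frac{\sqrt x}{\log^{\kappa+4}x}.
$$
\end{proposition}

By this proposition all three pairwise sumsets are infinite. Hence at least two
of $A,B,C$ are infinite, and by symmetry we may take these to be $B$ and $C$.
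The proposition then applies with $F=B$ and with $F=C$. For large $x$ put
$$
Q=\frac{\sqrt x}{\log^{\kappa+5}x},\qquad
X=B\cap[1,x/3],\qquad Y=C\cap(Q,x/3].
$$
Since $B(x/3),C(x/3)\gg Q\log x$, we have
\begin{equation}\label{XY}
|X|,\ |Y|\ \geq\ Q\qquad\text{and}\qquad |X||Y|=(1-o(1))B(x/3)C(x/3).
\end{equation}

The next proposition is the heart of the proof. For an integer $n$, write
$$
w(n)\ =\ \sum_{p\leq Q,\ p\mid n}\log p.
$$

\begin{proposition}\label{shift_prop}
Let $2\leq Q\leq\sqrt x$, let $X,Y\subseteq[1,x]$ be any sets of integers with
$|X|,|Y|\geq Q$, and put
$$
W(h)\ =\ \frac1{|X||Y|}\sum_{b\in X}\sum_{c\in Y}w(b+c+h).
$$
If $a$ and $k$ are integers with $W(a)=W(a+k)=0$, then for every integer
$j\geq1$,
$$
W(a+jk)\ \ll\ j^2\log(2x/Q^2),
$$
with an absolute implied constant.
\end{proposition}

Fix two elements $a<a+k$ of $A$. For $b\in X$ and $c\in Y$, both $b+c+a$ and
$b+c+a+k$ are primes exceeding $Q$, so $W(a)=W(a+k)=0$. Therefore, for every
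$t\geq1$,
\begin{equation}\label{average}
\sum_{j=1}^tW(a+jk)\ \ll\ t^3\log\log x.
\end{equation}
We combine this with a standard sieve bound.

\begin{lemma}\label{rough_lemma}
Fix distinct integers $h_1,\dots,h_t$, and let $z=\exp((\log\log x)^2)$. There
are at most $x(\log x)^{-t+o(1)}$ positive integers $n\leq x$ for which none of
$n+h_1,\dots,n+h_t$ has a prime factor in $(z,x^{1/4}]$.
\end{lemma}

Let $D$ correspond to $\epsilon=1/30$ in (\ref{regular}), and fix an integer
$t>D+2\kappa+10$. Let $E$ be the set of integers counted in Lemma
\ref{rough_lemma} when $h_j=a+jk$. Then
\begin{equation}\label{E_small}
|E|\log^Dx\ =\ o(Q^2)\ =\ o(|X||Y|).
\end{equation}

If $(b,c)\in X\times Y$ and $b+c\notin E$, then $w(b+c+a+jk)>\log z$ for some
$1\leq j\leq t$. Since $t^3\log\log x=o(\log z)$, it follows from
(\ref{average}) that there are only $o(|X||Y|)$ such pairs.

Call $(b,c)\in X\times Y$ {\it popular} if more than $\log^Dx$ pairs in
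$X\times Y$ have the sum $b+c$. At most $|E|\log^Dx$ unpopular pairs have their
sum in $E$. So, by (\ref{E_small}), all but $o(|X||Y|)$ pairs are popular.

If $(b,c)$ is popular and $a'\in A\cap[1,x/3]$, then $n=a'+b+c$ satisfies
$n\leq x$ and $r(n;A,B,C)>\log^Dx$. Thus the triple $(a',b,c)$ is counted on the
left of (\ref{regular}). Writing $N(x)=A(x)B(x)C(x)$ and using (\ref{XY}), we
obtain
$$
(1-o(1))\,N(x/3)\ <\ \frac{N(x)}{30}.
$$
Hence there is an $x_0$ such that $N(x_0)\geq1$ and $N(3x)\geq28N(x)$ for all
$x\geq x_0$. But $N(x)\leq x^3$, so
$$
28^i\ \leq\ N(3^ix_0)\ \leq\ 27^ix_0^3\qquad\text{for all }i\geq1.
$$
This is false for large $i$, and the theorem follows. \qed
\bigskip

\noindent{\bf Note:} To allow $\exp(\log^{1/5}x)$ in place of $\log^Dx$, define
$E$ with $t=\lfloor\log^{1/5}x\rfloor$ and $z=\exp(\log^{2/3}x)$. We still have
$t^3\log\log x=o(\log z)$. The set $E$ misses $t$ classes modulo each prime in
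$(z,x^{1/4}]$, so Corollary \ref{power_cor} below applies with $m=t$ and
$\sigma=(\frac45-\frac23+o(1))\,t\log\log x$. For large $x$ it gives
$|E|\leq2x(t/\sigma)^t\leq2xe^{-2t}$. Thus (\ref{E_small}) holds with the larger
threshold, and the rest of the argument is unchanged.

\section{Statements and Proofs of Some Sieve Lemmas.}

We recall the estimates of Chebyshev and Mertens: for $y\geq2$,
$$
y\ll\sum_{p\leq y}\log p\ll y,\qquad
\sum_{p\leq y}\frac{\log p}{p}=\log y+O(1),
$$
and $\sum_{p\leq y}1/p=\log\log y+O(1)$. The large sieve is used in the
following form (see \cite{Montgomery}).

\begin{lemma}\label{large_sieve} {\bf (Montgomery's Sieve)}
If a set of integers $J\subseteq[1,x]$ misses at least $\omega(p)$ residue
classes modulo each prime $p\leq\sqrt x$, where $0\leq\omega(p)<p$, then
$$
|J|\sum_{\substack{q\leq\sqrt x\\ q\ \mathrm{squarefree}}}\ \prod_{p\mid q}
\frac{\omega(p)}{p-\omega(p)}\ \leq\ 2x.
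$$
\end{lemma}

The next consequence goes back to Vaughan \cite{Vaughan}.

\begin{corollary}\label{power_cor}
Let $m\geq1$ be an integer, and suppose that a set of integers
$J\subseteq[1,x]$ misses at least $\omega(p)$ classes modulo each prime
$p\leq x^{1/(2m)}$. Then
$$
|J|\,\sigma^m\ \leq\ 2\,m!\,x,\qquad\text{where}\quad
\sigma=\sum_{p\leq x^{1/(2m)}}\frac{\omega(p)}p.
$$
\end{corollary}

For a finite non-empty set of integers $U$, let $\mu_U(s,p)$ be the proportion
of its elements that are congruent to $s$ modulo $p$. The last lemma is the
pair count behind the larger sieve \cite{Gallagher}.

\begin{lemma}\label{gallagher} {\bf (Gallagher's Inequality)}
Let $x,Q\geq2$. For finite non-empty sets of integers $U$ and $V$,
\begin{equation}\label{pairs}
\sum_{p\leq Q}\log p\sum_{s\bmod p}\mu_U(s,p)\mu_V(s,p)\ =\
\frac1{|U||V|}\sum_{n\in U}\sum_{n'\in V}w(n-n').
\end{equation}
If $U$ lies in an interval of length $x$, then
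\begin{equation}\label{collision}
\sum_{p\leq Q}\log p\sum_{s\bmod p}\mu_U(s,p)^2\ \leq\ \log x+O(Q/|U|).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Corollary \ref{power_cor}.}
We may assume that $J$ is non-empty, so that $\omega(p)<p$. Put $\omega(p)=0$
for $p>x^{1/(2m)}$, and let $g$ be the completely multiplicative function with
$g(p)=\omega(p)/p$. Since $\omega(p)/(p-\omega(p))=g(p)+g(p^2)+\cdots$, the sum
in Lemma \ref{large_sieve} is at least $\sum_{n\leq\sqrt x}g(n)$. On expanding
$\sigma^m$ we obtain only terms $g(n)$ with $n\leq\sqrt x$, and each $n$ occurs
at most $m!$ times. So that sum is at least $\sigma^m/m!$. \qed
\bigskip

\noindent{\bf Proof of Lemma \ref{rough_lemma}.}
For large $x$ the $h_i$ are distinct modulo every $p>z$. Apply Corollary
\ref{power_cor} with $m=\lfloor t\log\log x\rfloor\geq2$, taking $\omega(p)=t$
for $p>z$ and $\omega(p)=0$ for $p\leq z$. By Mertens' estimate,
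$$
\sigma\ =\ t\bigl(\log\log x-\log(2m)-\log\log z+O(1)\bigr)\ =\ (1+o(1))\,m.
$$
Stirling's formula now gives $m!/\sigma^m=e^{-m+o(m)}=(\log x)^{-t+o(1)}$. \qed
\bigskip

\noindent{\bf Proof of Lemma \ref{gallagher}.}
The inner sum on the left of (\ref{pairs}) is the proportion of pairs
$(n,n')\in U\times V$ with $p\mid n-n'$, and this proves the identity. For
(\ref{collision}) take $V=U$. If $n\neq n'$, then
$w(n-n')\leq\log|n-n'|\leq\log x$. Each of the $|U|$ pairs with $n=n'$
contributes $w(0)\ll Q$. \qed

\section{Proof of Proposition \ref{size_prop}.}

Put $T=x^{1/4}$ and $J=G\cap(T,x]$. Every element of $F+J$ is a prime exceeding
$T$, and so has no prime factor $p\leq T$. We also have $G(x)\leq|J|+T$ and
\begin{equation}\label{product}
F(x)G(x)\ \geq\ (F+G)(x)\ \gg\ \frac x{\log^\kappa x}.
\end{equation}

We first show that $F(x)$ exceeds every fixed power of $\log x$. If $F$ has at
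least $t$ elements, then Lemma \ref{rough_lemma}, with these as the $h_i$, gives
$G(x)\leq x(\log x)^{-t+o(1)}$. By (\ref{product}),
\begin{equation}\label{polylog}
F(x)\ \geq\ (\log x)^{t-\kappa-o(1)}.
\end{equation}
The choice $t=\lfloor\kappa\rfloor+1$ is allowed, and it shows that $F$ is
infinite. Hence (\ref{polylog}) holds for every fixed $t$.

Now let $U=F\cap[1,x]$. For $p\leq T$ let $\omega(p)$ be the number of classes
modulo $p$ that meet $U$, and put $\sigma=\sum_{p\leq T}\omega(p)/p$. By the
Cauchy--Schwarz inequality, $\sum_s\mu_U(s,p)^2\geq1/\omega(p)$. A second use of
that inequality, followed by (\ref{collision}) with $Q=T$, gives
\begin{align*}
T^2\ \ll\ \Bigl(\sum_{p\leq T}\log p\Bigr)^2
&\leq\ \Bigl(\sum_{p\leq T}\omega(p)\log p\Bigr)
\Bigl(\sum_{p\leq T}\frac{\log p}{\omega(p)}\Bigr)\\
&\ll\ (\sigma T\log x)\Bigl(\log x+\frac T{F(x)}\Bigr).
\end{align*}
That is,
$$
\frac1\sigma\ \ll\ \frac{\log^2x}T+\frac{\log x}{F(x)}.
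$$
Modulo each $p\leq T$, the set $J$ misses the $\omega(p)$ classes that meet
$-U$. Corollary \ref{power_cor} with $m=2$ therefore yields
$$
G(x)\ \leq\ T+\frac{4x}{\sigma^2}\ \ll\ \sqrt x\log^4x+\frac{x\log^2x}{F(x)^2}.
$$
Multiplying by $F(x)$ and using (\ref{product}), we find that
$$
\frac x{\log^\kappa x}\ \ll\ F(x)\sqrt x\log^4x+\frac{x\log^2x}{F(x)}.
$$
The last term is $o(x/\log^\kappa x)$, by (\ref{polylog}) with $t>2\kappa+2$.
Hence $F(x)\gg\sqrt x/\log^{\kappa+4}x$. \qed

\section{Proof of Proposition \ref{shift_prop}.}

To a finite non-empty set of integers $U$ we attach the real vector
$$
\Phi(U)\ =\ \left(\sqrt{\log p}\,\Bigl(\mu_U(s,p)-\frac1p\Bigr)
\right)_{p\leq Q,\ s\bmod p},
$$
and we use the usual Euclidean inner product and norm. Put
$$
L\ =\ \sum_{p\leq Q}\frac{\log p}p\ =\ \log Q+O(1).
$$
Since $\sum_s\mu_U(s,p)=1$, identity (\ref{pairs}) becomes
\begin{equation}\label{inner}
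\langle\Phi(U),\Phi(V)\rangle\ =\
\frac1{|U||V|}\sum_{n\in U}\sum_{n'\in V}w(n-n')\ -\ L.
\end{equation}

Let $u_j=\Phi(X+a+jk)$ and $v=\Phi(-Y)$. Translating a set by $k$ applies a
fixed permutation to the coordinates of its vector. So neither $\|u_j\|$ nor
$\|u_{j+1}-u_j\|$ depends on $j$. By (\ref{inner}) we have
$\langle u_j,v\rangle=W(a+jk)-L$, and therefore
\begin{equation}\label{norm}
\|u_j+v\|^2\ =\ \Delta+2W(a+jk),\qquad\text{where}\quad
\Delta=\|u_0\|^2+\|v\|^2-2L.
\end{equation}
As $|X|,|Y|\geq Q$, inequality (\ref{collision}) shows that $\|u_0\|^2$ and
$\|v\|^2$ are at most $\log x-L+O(1)$. Thus
\begin{equation}\label{delta_bound}
\Delta\ \leq\ 2\log x-4\log Q+O(1)\ \ll\ \log(2x/Q^2).
\end{equation}

The hypothesis $W(a)=W(a+k)=0$ and (\ref{norm}) give $\Delta\geq0$ and
$$
\|u_0+v\|\ =\ \|u_1+v\|\ =\ \sqrt\Delta.
$$
By the triangle inequality $\|u_1-u_0\|\leq2\sqrt\Delta$, and then
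$$
\|u_j+v\|\ \leq\ \|u_0+v\|+j\,\|u_1-u_0\|\ \leq\ (2j+1)\sqrt\Delta.
$$
Substituting in (\ref{norm}), we get $W(a+jk)\leq2j(j+1)\Delta$. Together with
(\ref{delta_bound}), this is the required estimate. \qed

\end{document}
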